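\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}_0}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\al}{\alpha}
\newcommand{\e}{\varepsilon}
\newcommand{\les}{\lesssim}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\ip}[1]{\langle #1\rangle}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title[Fractional Schr\"odinger equation]{The sharp range of scattering for the energy-critical fractional Schr\"odinger equation in the radial case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that radial solutions of the energy-critical nonlinear Schr\"odinger equation with dispersion $(-\Delta)^\al$ on $\R^N$, $N\ge2$, are global and scatter for every $1/2<\al<N/2$. This holds for all data of finite energy in the defocusing case, and below the ground state in the focusing case. The lower bound on $\al$ is optimal: for $0<\al\le 1/2$ the theory fails already for small weak solutions.
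\end{abstract}

\maketitle

\section{Introduction}

This paper concerns radial solutions of the Cauchy problem
\begin{equation}\label{eq:fNLS}
\begin{cases}
i\partial_tu+D^{2\al}u+\mu|u|^pu=0, & (t,x)\in\R\times\R^N,\\
u|_{t=0}=u_0\in\dot H^\al(\R^N),
\end{cases}
\qquad p=\frac{4\al}{N-2\al},
\end{equation}
where $N\ge2$, $0<\al<N/2$ and $D=\sqrt{-\Delta}$. The equation is defocusing if $\mu=1$ and focusing if $\mu=-1$. Put $\beta=\frac N2-\al$ and $2^*=p+2$, so that $p\beta=2\al$. The flow formally conserves the mass $\norm{u}_2^2$ and the energy
\[
E(u)=\frac12\norm{D^\al u}_2^2+\frac{\mu}{2^*}\norm{u}_{2^*}^{2^*}.
\]
Both the equation and the energy are invariant under the scaling $u\mapsto\lambda^\beta u(\lambda^{2\al}t,\lambda x)$. In the focusing case there is a stationary solution, the ground state $W=c_{N,\al}(1+|x|^2)^{-\beta}$.

Guo, Sire, Wang and Zhao \cite{GSWZ} proved global well-posedness and scattering for radial data, in the defocusing case and below $W$ in the focusing case, under the assumptions
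\begin{equation}\label{eq:old}
\frac{N}{2N-1}<\al<1,\qquad N<6\al .
\end{equation}
The lower bound on $\al$ comes from the radial Strichartz estimates of \cite{GW}. The condition $N<6\al$ means $p>1$, and it confines the result to $N\le5$. For $N\le4\al$, Cho, Hwang and Shim \cite{CHS} gave a version in which only the kinetic energy is assumed to stay below that of $W$. The local cases are classical: see \cite{Bou,Tao,KM,KV} for $\al=1$ and \cite{Pau1,Pau2,MXZ} for $\al=2$. Our purpose is to determine the whole range of $(N,\al)$ in which the radial theorem is true.

Let $\cH$ be the space of radial functions in $\dot H^\al(\R^N)$, with norm $\norm{D^\al f}_2$. A \emph{weak solution} on an interval $I$ is a weakly continuous map $u:I\to\cH$ that satisfies the equation in the sense of distributions. It is a \emph{solution} if $u\in C(I;\cH)$. With $U(t)=e^{itD^{2\al}}$, we say that $u$ \emph{scatters} forward to $u_+$ if $\norm{u(t)-U(t)u_+}_\cH\to0$ as $t\to\infty$, and similarly backward. Our main result is the following.

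\begin{thm}\label{thm}
Let $N\ge2$, $\frac12<\al<\frac N2$ and $u_0\in\cH$. Then \eqref{eq:fNLS} has a unique maximal solution $u\in C((-T_-,T_+);\cH)$. It conserves the energy and depends continuously on $u_0$. Moreover:
\begin{enumerate}
\item If $\mu=1$, then $u$ is global and scatters in both time directions.
\item If $\mu=-1$, $E(u_0)<E(W)$ and $\norm{u_0}_\cH<\norm{W}_\cH$, then $u$ is global and scatters in both time directions.
\item If $\mu=-1$ and $\limsup_{t\to T_+}\norm{u(t)}_{2^*}<\norm{W}_{2^*}$, then $T_+=\infty$ and $u$ scatters forward, whatever its energy.
\end{enumerate}
\end{thm}

For $\al=1$, a criterion like (3) appears in \cite{DR}. The bound $\al<N/2$ is needed for the equation to make sense. To see that $\al>1/2$ is also needed, consider the small data statement
\begin{itemize}
\item[(S)] \emph{There is $\delta_0>0$ such that every weak solution on $\R$ with $\sup_t\norm{u(t)}_\cH\le\delta_0$ conserves the energy and scatters in both time directions.}
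\end{itemize}
This is never vacuous, since every small datum launches a small global weak solution (Section 2.1). Let $\Sigma$ be the set of $u_0\in\cH$ that launch at least one weak solution scattering forward to a nonzero state.

\begin{thm}\label{thm2}
Let $N\ge2$, $0<\al<\frac N2$ and $\mu=\pm1$. Then {\rm(S)} holds if and only if $\al>\frac12$. Moreover:
\begin{enumerate}
\item If $\al\le\frac{N}{2N+2}$ or $\al=\frac12$, then $\Sigma\cap L^2=\emptyset$.
\item If $N\ge3$ and $\frac N{2N+2}<\al<\frac12$, then $\Sigma$ is meagre in $\cH$.
\end{enumerate}
\end{thm}

An energy-conserving weak solution that scatters to $0$ vanishes at late times, and hence at all times by Lemma \ref{lem:mass}. So in cases (1) and (2) there is a dense set of data from which no energy-conserving weak solution scatters. In the remaining case $N=2$, $\frac13<\al<\frac12$ we prove less: (S) is false, but we do not decide which of its two conclusions fails. We make no claim about well-posedness when $\al\le\frac12$.

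Case (1) is a long-range effect of the kind found by Glassey \cite{Gla} and Strauss \cite{Str}. Case (2) is different, because there $p>2/N$ and the nonlinearity is short-range. For the focusing half-wave equation without symmetry, small travelling waves already rule out small data scattering \cite{BGLV}. For the linear equation with a potential $c|x|^{-2\al}$, nonexistence of wave operators when $\al\le\frac12$ is proved in \cite{IM}.

We now describe the ideas of the proofs. They use no Strichartz estimates and no profile decomposition.
\begin{enumerate}
\item \emph{Kato smoothing and differences in time.} For $\al>1/2$ a radial function of finite energy obeys $|u|^p\les|x|^{-2\al}$. Kato smoothing then gives Lipschitz bounds in $L^2$, however small $p$ is. (Weighted spaces play a similar role in \cite{TVZ}.) We reach the energy norm by applying these bounds to $u(t+h)-u(t)$. The exchange of space derivatives for time derivatives goes back to Kato \cite{Kato} and Pecher \cite{Pec}.

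\item \emph{Localization in $\log|x|$.} In this variable $D^{2\al}$ becomes a one-dimensional Fourier multiplier. One elementary commutator estimate then localizes the mass and virial identities for every $\al$. As in \cite{DM}, we use the virial identity without compactness of the orbit.

\item \emph{Chains of bubbles.} A rigidity argument shows that every late concentration of the solution is preceded by another. The combinatorial argument of Bourgain \cite{Bou}, in the form given by Tao \cite{Tao}, bounds the length of such a chain.

\item \emph{Wave trains.} For $\al<1/2$ low frequencies travel faster than high ones, and $p<2$. A train of $\ell$ low-frequency pulses of size $\eta$ costs energy $\ell\eta^2$, but it rotates the phase of a slow wave by about $\ell\eta^p$. So an arbitrarily small perturbation produces a fixed rotation at an arbitrarily late time. This gives Theorem \ref{thm2}(2).
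\end{enumerate}

\section{The Cauchy problem and the variational estimates}

\subsection{Preliminaries}
In this subsection $0<\al<N/2$. We write $L=D^{2\al}$, $F(z)=|z|^pz$ and $\ip{f,g}=\int f\bar g$. Let $\cS$ be the space of radial $\phi$ with $\hat\phi\in C_c^\infty(\R^N\setminus\{0\})$. We use freely the Sobolev embedding $\cH\subset L^{2^*}$ and Hardy's inequality $\norm{|x|^{-\sigma}f}_2\les\norm{D^\sigma f}_2$ for $0\le\sigma<N/2$.

An annulus is a set $\{r_1<|y|<r_2\}$ with $0<r_1<r_2<\infty$. If $\phi\in\cS$ and the annulus $\Omega$ contains the velocities $2\al|\xi|^{2\al-2}\xi$, $\xi\in\operatorname{supp}\hat\phi$, then integration by parts gives
\begin{equation}\label{eq:nonstat}
|U(t)\phi(x)|\les_k(|t|+|x|)^{-k}\qquad(|t|\ge1,\ x\notin t\Omega,\ k\ge0).
\end{equation}

A weak solution with $\sup_t\norm{u(t)}_\cH\le A$ has $\norm{\partial_tu}_{\dot H^{-\al}}\les_A1$. Hence it satisfies Duhamel's formula, and
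\begin{gather}
\norm{u(t)-u(t')}_2^2\les_A|t-t'|,\label{eq:holder}\\
\frac d{dt}\ip{u,U(t)\phi}=i\mu\ip{F(u),U(t)\phi}\qquad(\phi\in\cS).\label{eq:pair}
\end{gather}
By the theorems of Arzel\`a--Ascoli and Rellich, a bounded sequence of weak solutions on intervals exhausting $I$ has a subsequence that converges to a weak solution $u$ on $I$. The convergence means that $u_n(t_n)\rightharpoonup u(t)$ whenever $t_n\to t$, and that $u_n\to u$ in $C_{loc}(I;L^q_{loc})$ for $1\le q<2^*$. We refer to this as \emph{compactness}.

Let $\Pi_n$ be the Fourier projection onto $1/n\le|\xi|\le n$. The Galerkin approximations
\begin{equation}\label{eq:gal}
i\partial_tu_n+Lu_n+\mu\Pi_nF(u_n)=0,\qquad u_n(0)=\Pi_nu_0,
\end{equation}
solve a locally Lipschitz ODE in $\Pi_n\cH$. They conserve mass and energy, so they are global. Both \eqref{eq:holder} and compactness apply to them. If $u_0$ is small, energy conservation gives $\norm{u_n(t)}_\cH\le2\norm{u_0}_\cH$, and we obtain a global weak solution with the same bound.

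To $f\in\cH$ we associate $v(s)=e^{\beta s}f(e^s)$, $s\in\R$, and we give $\R$ the measure $|\mathbb S^{N-1}|\,ds$. The formula for the Fourier transform of $|x|^{-\beta+i\tau}$ shows that the Mellin transform diagonalizes the kinetic energy (see \cite{Yaf}):
\begin{equation}\label{eq:mellin}
\norm{|x|^{-\al}f}_2=\norm v_2,\qquad\norm f_{2^*}=\norm v_{2^*},\qquad\norm f_\cH^2=\ip{Mv,v},
\end{equation}
where $M=m(-i\partial_s)$ and
\[
m(\tau)=4^\al\,\frac{|\Gamma(\frac N4+\frac\al2+\frac{i\tau}2)|^2}{|\Gamma(\frac N4-\frac\al2+\frac{i\tau}2)|^2}.
\]
By Stirling's formula, $m(\tau)\sim\ip\tau^{2\al}$ and $|m'(\tau)|\les\ip\tau^{2\al-1}$. Thus $f\mapsto v$ is an isomorphism from $\cH$ onto $H^\al(\R)$, and \eqref{eq:fNLS} becomes
\begin{equation}\label{eq:v}
e^{2\al s}\partial_tv=iY,\qquad Y:=Mv+\mu F(v)\in H^{-\al}(\R).
\end{equation}

\subsection{The Cauchy problem}
For the rest of this section let $1/2<\al<N/2$. Functions in $H^\al(\R)$ are then uniformly H\"older continuous and vanish at $\pm\infty$. In particular, weak convergence in $\cH$ implies pointwise convergence away from the origin, and we have the radial Sobolev inequality of \cite{CO},
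\begin{equation}\label{eq:rad}
|f(x)|^p\les\norm f_\cH^p\,|x|^{-2\al}.
\end{equation}
Put $\norm w_{X(I)}=\norm w_{L^\infty_IL^2_x}+\norm{|x|^{-\al}w}_{L^2_IL^2_x}$.

\begin{lem}[Kato smoothing]\label{lem:kato}
If $i\partial_tw+Lw=G_1+G_2$ on $I$ and $t_0\in I$, then
\[
\norm w_{X(I)}\les\norm{w(t_0)}_2+\norm{|x|^\al G_1}_{L^2_IL^2_x}+\norm{G_2}_{L^1_IL^2_x}.
\]
\end{lem}

For $G_2=0$, the bound on $|x|^{-\al}w$ is \cite[Theorem 1.6]{MY} with zero potential; it goes back to \cite{KY,Wat}. The rest follows by duality and Minkowski's inequality.

We fix a sufficiently small constant $\kappa=\kappa(N,\al)\in(0,1)$.

\begin{defn}
An interval $I$ is \emph{quiet} for $u$ if
\[
|u(t,x)|^p\le\kappa\big(|x|^{-2\al}+|I|^{-1}\big)\quad\text{on }I\times\R^N,
\]
where $|I|^{-1}=0$ if $I$ is unbounded.
\end{defn}

\begin{lem}\label{lem:lip}
Let $I$ be quiet for two weak solutions $u_1,u_2$, and let $w=u_1-u_2$. If $t_0\in I$ and $w(t_0)\in L^2$, then $\norm w_{X(I)}\les\norm{w(t_0)}_2$, and $U(-t)w(t)$ has limits in $L^2$ at the ends of $I$.
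\end{lem}

\begin{proof}
By \eqref{eq:holder} and Hardy's inequality, $w\in X(I')$ for every compact $I'\subset I$. We can write $F(u_1)-F(u_2)=G_1+G_2$ with $|G_1|\les\kappa|x|^{-2\al}|w|$ and $|G_2|\les\kappa|I|^{-1}|w|$. For $I'\ni t_0$, Lemma \ref{lem:kato} gives $\norm w_{X(I')}\les\norm{w(t_0)}_2+\kappa\norm w_{X(I')}$, and the bound follows. The norms of $G_1,G_2$ in Lemma \ref{lem:kato} are therefore finite on $I$, so $U(-t)w(t)$ is Cauchy at both ends.
\end{proof}

\begin{prop}\label{prop:quiet}
Let $I$ be quiet for a weak solution $u$ with $\sup_I\norm u_\cH\le A$. Then $u\in C(I;\cH)$, the energy is conserved on $I$, and $U(-t)u(t)$ has limits in $\cH$ at both ends of $I$.
\end{prop}

\begin{proof}
\textbf{Step 1. Differences in time.} For $0<h<|I|/2$ let $w_h(t)=u(t+h)-u(t)$ on $I_h=I\cap(I-h)$, and let $c(h)=h^{-1/2}\norm{w_h}_{X(I_h)}$. Lemma \ref{lem:lip} gives
\begin{equation}\label{eq:ch}
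h\,c(h)^2\les\norm{w_h(t)}_2^2\quad\text{for every }t\in I_h.
\end{equation}
In particular $c(h)\les_A1$, by \eqref{eq:holder}. Let $P_k$ be the Fourier projection onto $2^k\le|\xi|^{2\al}<2^{k+1}$. For $[a,a+2T]\subset I$, the numbers
\[
e_k=\frac1T\int_a^{a+2T}\big(2^k\norm{P_ku}_2^2+2^{-k}\norm{P_k\partial_tu}_2^2\big)\,dt
\]
satisfy $\sum_ke_k\les_A1$. For $h<T$, averaging \eqref{eq:ch} over $t\in[a,a+T]$ yields
\[
h\,c(h)^2\les\sum_k\min(2^{-k},h^22^k)\,e_k .
\]
We integrate against $h^{-2}dh$ and let $T\uparrow|I|/2$ to obtain
\begin{equation}\label{eq:csq}
\int_0^{|I|/2}c(h)^2\,\frac{dh}h\les_A1 .
\end{equation}

\textbf{Step 2. A frequency envelope.} Let $d_k=2^{k/2}\sup_I\norm{P_ku}_2\le A$ and $\K=\{k\in\mathbb Z:2^k|I|>2\}$. We claim that $d\in\ell^2(\K)$.

Let $k\in\K$, $h\in[2^{-k-1},2^{-k}]$ and $t\in I$. For one choice of sign we have $t\pm h\in I$, and then
\begin{equation}\label{eq:duh}
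\begin{split}
(U(\pm h)-1)P_ku(t)={}&P_k\big(u(t\pm h)-u(t)\big)\\
&-i\mu\int_t^{t\pm h}U(t\pm h-t')P_kF(u(t'))\,dt'.
\end{split}
\end{equation}
On the frequencies of $P_k$ we have $h|\xi|^{2\al}\in[\frac12,2]$, so $U(\pm h)-1$ has a bounded inverse there. Hence
\[
d_k\les c_k+2^{-k/2}\sup_I\norm{P_kF(u)}_2,\qquad c_k:=\inf_{2^{-k-1}\le h\le2^{-k}}c(h),
\]
and $(c_k)\in\ell^2(\K)$ by \eqref{eq:csq}.

Write $|u|^p=V_1+V_2$ with $V_1=\min(|u|^p,\kappa|x|^{-2\al})$. Then $\norm{V_2u}_2^2\le|I|^{-1}\norm u_{2^*}^{2^*}$. Fix $0<\sigma<\min(\al,\beta)$ and put $\gamma=\sigma/(2\al)$. For either sign, Hardy's inequality gives
\begin{align*}
|\ip{V_1P_ju,P_kg}|&\le\kappa\norm{|x|^{-\al\mp\sigma}P_ju}_2\norm{|x|^{-\al\pm\sigma}P_kg}_2\\
&\les\kappa\,2^{k/2}2^{\pm\gamma(j-k)}d_j\norm g_2 .
\end{align*}
Using $d_j\le A$ for $j\notin\K$, we find, with $C$ independent of $A$,
\[
d_k\le Cc_k+C_A(2^k|I|)^{-\gamma}+C\kappa\sum_{j\in\K}2^{-\gamma|j-k|}d_j\qquad(k\in\K).
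\]
The last term is given by a positive operator of norm at most $1/2$ on both $\ell^\infty(\K)$ and $\ell^2(\K)$. Since $d$ is bounded, iterating the inequality proves the claim.

The high frequencies of $u$ are thus uniformly small. By \eqref{eq:holder}, $u$ is uniformly continuous in $\cH$. In particular it has a limit at each finite end of $I$.

\textbf{Step 3. Infinite ends.} Suppose $\sup I=\infty$; the other end is symmetric. Then $\K=\mathbb Z$. We first show that $u(t)\rightharpoonup0$ as $t\to\infty$. Let $q$ be a limit of $u(t_n+\cdot)$ with $t_n\to\infty$. Since $|x|^{-\al}w_h\in L^2_{t,x}$ for every $h$, the function $q$ does not depend on $t$. So $Lq+\mu F(q)=0$, which gives $\norm q_\cH^2\le\kappa\norm{|x|^{-\al}q}_2^2$ and hence $q=0$.

It follows that $F(u(t))\to0$ pointwise. As $|F(u)|\les|x|^{-N/2-\al}\in L^1+L^2$, dominated convergence gives $\norm{P_kF(u(t))}_2\to0$ for each $k$. By \eqref{eq:duh} with $h=2^{-k}$,
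\[
(U(h)-1)P_kU(-t)u(t)=P_kU(-t)w_h(t)+o(1)\quad\text{in }L^2 .
\]
The right side converges by Lemma \ref{lem:lip}. So each $P_kU(-t)u(t)$ converges, and Step 2 gives convergence of $U(-t)u(t)$ in $\cH$.

\textbf{Step 4. The energy.} Let $u_h$ and $F_h$ be the averages of $u$ and $F(u)$ over $[t,t+h]$. Then $u_h\in C^1(I_h;\cH)$, and $\partial_tu_h=w_h/h=i(Lu_h+\mu F_h)$ lies in $L^2$. Therefore
\[
\frac d{dt}E(u_h)=\mu\re\ip{F(u_h)-F_h,\,w_h/h}.
\]
Comparing both $F(u_h)$ and $F_h$ with $F(u)$ and using \eqref{eq:rad}, we get
\[
|F(u_h)-F_h|\les_A|x|^{-2\al}\,\frac1h\int_0^h|w_{h'}|\,dh'.
\]
Since $c$ is bounded, this gives $|E(u_h(t_2))-E(u_h(t_1))|\les_Ac(h)$. By \eqref{eq:csq}, $c(h)\to0$ along some sequence $h\to0$.
\end{proof}

\begin{thm}\label{thm:local}
{\rm(1)} Every $u_0\in\cH$ has a unique maximal solution $u$, and $u$ conserves the energy. If $u_{0,n}\to u_0$ and $I$ is a compact subinterval of the lifespan of $u$, then the corresponding solutions exist on $I$ for large $n$ and converge to $u$ in $C(I;\cH)$.

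{\rm(2)} If $u$ is bounded in $\cH$ on a quiet interval $[T,T_+)$, then $T_+=\infty$ and $u$ scatters forward.

{\rm(3)} Statement {\rm(S)} holds.
\end{thm}

\begin{proof}
Choose $\e_0>0$ such that $\norm f_\cH\le2\e_0$ implies $E(f)\ge\frac14\norm f_\cH^2$ and $|x|^\beta|f|\le\frac12\kappa^{1/p}$. We make two observations.

(a) There is $T_1=T_1(u_0)>0$ such that any interval of length at most $2T_1$ on which $\norm{u(t)-u_0}_\cH\le\e_0$ is quiet. Indeed, $|x|^\beta|u_0|\le\frac12\kappa^{1/p}$ on some ball about $0$. On this ball $|u|^p\le\kappa|x|^{-2\al}$, and outside it $u$ is bounded by \eqref{eq:rad}.

(b) If $f_n\rightharpoonup f$, $\norm{f_n-f}_\cH\le2\e_0$ and $E(f_n)\to E(f)$, then $f_n\to f$. Indeed, $E(f_n-f)\to0$ by the Brezis--Lieb lemma.

By (a), every solution is locally quiet. So solutions are unique by Lemma \ref{lem:lip}, and they conserve the energy by Proposition \ref{prop:quiet}.

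We claim that there is $T\in(0,T_1)$ with the following property. The approximations \eqref{eq:gal} with $n>1/T$, and all solutions with $\norm{u(0)-u_0}_\cH<T$, stay within $\e_0$ of $u_0$ for $|t|\le T$, as long as they exist. Otherwise we find such functions $u_n$ with $u_n(0)\to u_0$, and first exit times $t_n\to0$ with $\norm{u_n(t_n)-u_0}_\cH=\e_0$. Then $u_n(t_n)\rightharpoonup u_0$ by \eqref{eq:holder}, which contradicts (b).

By compactness, \eqref{eq:gal} produces a weak solution on $[-T,T]$. By (a) and Proposition \ref{prop:quiet} it is a solution. The same two facts show that no solution with $\norm{u(0)-u_0}_\cH<T$ can cease to exist in $[-T,T]$. If $u_n(0)\to u(0)$ in this ball, then compactness and uniqueness give $u_n(t_n)\rightharpoonup u(t)$ whenever $t_n\to t$ in $[-T,T]$. By (b) the convergence is strong. Covering a compact piece of an orbit by finitely many such balls proves (1).

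Part (2) follows from Proposition \ref{prop:quiet} and (1). For (3), note that by \eqref{eq:rad} the interval $\R$ is quiet for every sufficiently small weak solution.
\end{proof}

\subsection{Variational estimates}
By Lieb's theorem \cite{Lieb}, $W$ maximizes $\norm f_{2^*}/\norm f_\cH$. Since $\norm W_\cH^2=\norm W_{2^*}^{2^*}$, this says
\begin{equation}\label{eq:sob}
\norm W_{2^*}^p\norm f_{2^*}^2\le\norm f_\cH^2 .
\end{equation}

\begin{lem}\label{lem:var}
In each of the three cases of Theorem \ref{thm} there are $A,c_0>0$ such that, after a translation in time, for all $t\in[0,T_+)$ and $f\in\cH$,
\begin{equation}\label{eq:coer}
\norm{u(t)}_\cH\le A,\qquad\norm f_\cH^2+\mu\int|u(t)|^p|f|^2dx\ge c_0\norm f_\cH^2 .
\end{equation}
\end{lem}

\begin{proof}
Case (1) is clear. In case (3), the first bound follows from energy conservation, and the second from H\"older's inequality and \eqref{eq:sob}. In case (2) we argue as in \cite{KM}. With $y=\norm{u(t)}_\cH/\norm W_\cH$, we have $\norm{u(t)}_{2^*}\le y\norm W_{2^*}$ and
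\[
E(u_0)\ge\norm W_\cH^2\Big(\frac{y^2}2-\frac{y^{2^*}}{2^*}\Big).
\]
The right side increases on $[0,1]$ from $0$ to $E(W)$. By continuity $\sup_ty<1$, so we are in case (3).
\end{proof}

\section{Proof of Theorem \ref{thm}}

By Theorem \ref{thm:local}, Lemma \ref{lem:var} and time reversal, it suffices to show that a solution satisfying \eqref{eq:coer} has $T_+=\infty$ and scatters forward. We fix such a solution $u$ and allow constants to depend on it.

\subsection{Localized mass and virial estimates}
Fix a smooth function $\zeta_0:\R\to[0,1]$ that equals $1$ for $s\le0$ and $0$ for $s\ge1$. For $J\ge1$ put $\zeta(s)=\zeta_0(s/J)$ and $\chi=\zeta^2$. The first two lemmas hold for all $0<\al<N/2$.

\begin{lem}\label{lem:com}
For every $\sigma\in\R$, the commutators $[M,\zeta]$ and $[M,\chi]$ map $H^\sigma(\R)$ to $H^{\sigma+1-2\al}(\R)$ with norm $O_\sigma(1/J)$.
\end{lem}

We postpone the proof to the end of the section.

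\begin{lem}[local mass]\label{lem:mass}
Any weak solution $q$ with $\sup_t\norm{q(t)}_\cH\le A$ satisfies, for $R>0$ and $J\ge1$,
\[
\int_{|x|\le R}|q(t)|^2dx\le\int_{|x|\le e^JR}|q(t')|^2dx+\frac{CA^2}J|t-t'| .
\]
In particular, $\norm{q(t)}_2\in[0,\infty]$ does not depend on $t$.
\end{lem}

\begin{proof}
By scaling, take $R=1$. By \eqref{eq:v}, for almost every $t$,
\[
\frac d{dt}\int e^{2\al s}\chi|v|^2=2\re\ip{iY,\chi v}=-2\im\ip{Mv,\chi v}.
\]
The right side has modulus $|\ip{[M,\chi]v,v}|\les A^2/J$. This proves the inequality. For the last assertion let $J\to\infty$ and then $R\to\infty$.
\end{proof}

\begin{lem}[virial estimate]\label{lem:virial}
For every compact interval $I\subset[0,T_+)$, $R>0$ and $J\ge1$,
\[
\int_I\int_{|x|\le R}\frac{|u|^2}{|x|^{2\al}}\,dx\,dt\le\frac CJ|I|+C_JR^{2\al}.
\]
\end{lem}

\begin{proof}
Again take $R=1$. Let $S_\e v=v(\cdot+\e)$ and $\partial_\e=(S_\e-1)/\e$. We regularize the virial as
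\[
V_\e(t)=\im\ip{\partial_\e v,e^{2\al s}\chi v}=\e^{-1}\im\ip{S_\e v,e^{2\al s}\chi v}.
\]
Uniformly in $\e$ we have $|V_\e|\les_J\norm v_{H^{1/2}}^2\les1$. By \eqref{eq:v},
\[
\e V_\e'=e^{-2\al\e}\re\ip{Y,S_{-\e}(\chi v)}-\re\ip{Y,\chi S_\e v}.
\]
In terms of the skew-adjoint operator $B_\e=\e^{-1}(\chi S_\e-S_{-\e}\chi)=\chi\partial_\e+\partial_{-\e}\chi$, this reads
\begin{equation}\label{eq:vir}
-V_\e'=\re\ip{Y,B_\e v}+\frac{1-e^{-2\al\e}}\e\re\ip{Y,S_{-\e}(\chi v)}.
\end{equation}
By Lemma \ref{lem:com}, uniformly in $\e$,
\[
2\re\ip{Mv,B_\e v}=\big\langle([M,\chi]\partial_\e+\partial_{-\e}[M,\chi])v,v\big\rangle=O(1/J).
\]
Since $v$ is bounded in $H^{1/2}\cap L^\infty$ and $F$ is locally Lipschitz, $F(v)$ is bounded in $H^{1/2}$. So as $\e\to0$ we have, boundedly in $t$,
\[
\re\ip{F(v),B_\e v}\to\re\ip{F(v),2\chi\partial_sv+\chi'v}=\frac p{p+2}\int\chi'|v|^{p+2}=O(1/J).
\]
The equality here is an integration by parts for smooth $v$, and it extends by density. Integrating \eqref{eq:vir} over $I$ and letting $\e\to0$, we obtain
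\[
2\al\int_I\re\ip{Y,\chi v}\,dt\le C|I|/J+C_J .
\]
Finally, Lemma \ref{lem:com}, \eqref{eq:mellin} and \eqref{eq:coer} give
\begin{align*}
\re\ip{Y,\chi v}&=\ip{M(\zeta v),\zeta v}+\mu\int|v|^p|\zeta v|^2+O(1/J)\\
&\ge c\norm{\zeta v}_2^2-C/J,
\end{align*}
and $\norm{\zeta v}_2^2\ge\int_{|x|\le1}|x|^{-2\al}|u|^2dx$.
\end{proof}

\subsection{Bubbles and rigidity}
\begin{defn}
A \emph{bubble} is a pair $(t,\lambda)\in[0,T_+)\times(0,\infty)$ such that $\lambda^{2\al}|u(t,x)|^p\ge\kappa$ for $|x|=\lambda$.
\end{defn}

By the uniform H\"older continuity of $v$, there is $c_1>0$ such that every bubble satisfies $\int_{|x|\le\lambda}|u(t)|^2dx\ge2c_1\lambda^{2\al}$. By Lemma \ref{lem:mass}, for each $K>0$ there is then $\Lambda(K)$ such that every bubble satisfies
\begin{equation}\label{eq:persist}
\int_{|x|\le\Lambda(K)\lambda}|u(t')|^2dx\ge c_1\lambda^{2\al}\quad\text{if }t'\in[0,T_+),\ |t'-t|\le K\lambda^{2\al}.
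\end{equation}

The next lemma shows that the distant past has little influence on a given scale.

\begin{lem}\label{lem:decay}
If $\phi\in\cS$ and $\norm f_\cH\le A$, then
\[
|\ip{F(f),U(t)\phi}|\les_{A,\phi}|t|^{-\al-1/2}\qquad(|t|\ge1).
\]
\end{lem}

\begin{proof}
Let $\omega\in C_c^\infty(\R^N\setminus\{0\})$ equal $1$ on the annulus in \eqref{eq:nonstat}. Inserting $\omega(x/t)$ in the pairing costs $O(|t|^{-k})$ for every $k$. The function $f_t(y)=|t|^\beta f(ty)$ has the same $\cH$ norm as $f$, so it is bounded in $H^{1/2}\cap L^\infty$ near the support of $\omega$. Hence
\[
\norm{\omega(\cdot/t)F(f)}_{\dot H^{1/2}}=|t|^{-\al-1/2}\norm{\omega F(f_t)}_{\dot H^{1/2}}\les|t|^{-\al-1/2}.
\]
Since $\norm{U(t)\phi}_{\dot H^{-1/2}}$ is constant, the lemma follows.
\end{proof}

\begin{lem}\label{lem:pred}
There is $K\ge1$ such that, for every bubble $(t,\lambda)$ with $t\ge K\lambda^{2\al}$, there is a bubble $(t',\lambda')$ with
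\[
\lambda^{2\al}\le t-t'\le K\lambda^{2\al},\qquad\lambda'\le K\lambda .
\]
\end{lem}

\begin{proof}
Suppose that for each $K=n$ some bubble $(t_n,\lambda_n)$ violates this. Put $\tau_n=t_n/\lambda_n^{2\al}\ge n$ and
\[
u_n(t,x)=\lambda_n^\beta u(t_n+\lambda_n^{2\al}t,\lambda_nx),\qquad-\tau_n\le t\le0 .
\]
Then $|u_n|^p<\kappa|x|^{-2\al}$ for $-n\le t\le-1$ and $|x|\le n$. A subsequence converges to a bounded weak solution $q$ on $(-\infty,0]$. The interval $(-\infty,-1]$ is quiet for $q$, and $|q(0,x)|^p\ge\kappa$ for $|x|=1$.

Let $\phi\in\cS$ and $t\le-1$. Since $\al>1/2$, \eqref{eq:pair} and Lemma \ref{lem:decay} give
\[
\ip{u_n(t),U(t)\phi}=\ip{\lambda_n^\beta u_0(\lambda_n\cdot),U(-\tau_n)\phi}+O(|t|^{1/2-\al}).
\]
We may assume that $\lambda_n$ converges in $[0,\infty]$. If the limit is $0$ or $\infty$, the first term on the right tends to $0$ because the frequencies separate. Otherwise it tends to $0$ by the Riemann--Lebesgue lemma. Hence $U(-t)q(t)\rightharpoonup0$ as $t\to-\infty$.

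By Proposition \ref{prop:quiet} this convergence is strong, and so $E(q(t))=0$ for $t\le-1$. A small function of zero energy vanishes, so $q(t)=0$ for very negative $t$. Lemma \ref{lem:mass} then gives $q(0)=0$, a contradiction.
\end{proof}

\begin{prop}\label{prop:chain}
There is $K_0$ such that every bubble satisfies $t\le K_0\lambda^{2\al}$.
\end{prop}

\begin{proof}
In Lemma \ref{lem:pred} we have $t'/(\lambda')^{2\al}\ge K^{-2\al}(t/\lambda^{2\al}-K)$. So if the proposition fails, then for every $n$ we can apply that lemma $2^n$ times in succession. This gives bubbles $(t_j,\lambda_j)$ and adjacent intervals $I_j=[t_{j+1},t_j]$, $0\le j<2^n$, with $\lambda_j^{2\al}\le|I_j|\le K\lambda_j^{2\al}$.

Call a union $B$ of consecutive intervals $I_j$ a block, and let $\lambda(B)$ be the largest of its $\lambda_j$. By \eqref{eq:persist},
\[
\int_{|x|\le\Lambda(K)\lambda(B)}\frac{|u(t)|^2}{|x|^{2\al}}\,dx\ge c_1\Lambda(K)^{-2\al}\qquad(t\in B).
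\]
Lemma \ref{lem:virial} with a large fixed $J$ therefore gives $K_1$, independent of $n$ and $B$, such that
\begin{equation}\label{eq:block}
\lambda(B)^{2\al}\le|B|\le K_1\lambda(B)^{2\al}.
\end{equation}

We now follow \cite{Bou,Tao}. Let $B_1$ be the union of all the $I_j$. Given $B_i$, remove one of its intervals with $\lambda_j=\lambda(B_i)$, and let $B_{i+1}$ be a remaining side with the most intervals. Then $B_i$ consists of at least $2^{n+1-i}-1$ intervals, so we may pick $t_*\in B_n$. By \eqref{eq:block}, $|B_{i+1}|\le(1-K_1^{-1})|B_i|$.

Put $R_i=\Lambda(K_1)|B_i|^{1/(2\al)}$. Since $t_*\in B_i$, \eqref{eq:block} lets us apply \eqref{eq:persist} to the widest bubble of $B_i$, and we get $\int_{|x|\le R_i}|u(t_*)|^2dx\gtrsim R_i^{2\al}$. The $R_i$ decrease geometrically, so
\[
n\les\sum_{i=1}^nR_i^{-2\al}\int_{|x|\le R_i}|u(t_*)|^2dx\les\int\frac{|u(t_*)|^2}{|x|^{2\al}}\,dx\les A^2 .
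\]
This is false for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}]
There are two cases.

\textbf{Case 1. $T_+<\infty$.} By Proposition \ref{prop:chain}, there is $\lambda_0>0$ such that all bubbles with $t\ge T_+/2$ have $\lambda\ge\lambda_0$. For these times \eqref{eq:rad} gives $|u|^p\le\kappa|x|^{-2\al}+C\lambda_0^{-2\al}$. So $[T,T_+)$ is quiet for $T$ close to $T_+$, which contradicts Theorem \ref{thm:local}(2).

\textbf{Case 2. $T_+=\infty$.} Suppose that there are bubbles $(t_n,\lambda_n)$ with $t_n\to\infty$. By Proposition \ref{prop:chain}, $\lambda_n\to\infty$, and \eqref{eq:persist} applies with $t'=0$:
\[
\lambda_n^{-2\al}\int_{|x|\le\Lambda(K_0)\lambda_n}|u_0|^2dx\ge c_1 .
\]
But $|x|^{-\al}u_0\in L^2$, so the left side tends to $0$ by dominated convergence. Hence there are no bubbles after some time $T$. Then $[T,\infty)$ is quiet, and $u$ scatters by Theorem \ref{thm:local}(2).
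\end{proof}

It remains to prove the commutator estimate.

\begin{proof}[Proof of Lemma \ref{lem:com}]
On the Fourier side, the kernel of $[M,\zeta]$ is a constant multiple of
\[
\frac{m(\tau)-m(\tau')}{\tau-\tau'}\,\widehat{\zeta'}(\tau-\tau').
\]
By the mean value theorem, the quotient is $O(\ip{\tau'}^{2\al-1}\ip{\tau-\tau'}^{|2\al-1|})$. Since $\widehat{\zeta'}(\tau)=\widehat{\zeta_0'}(J\tau)$, we have $\int\ip\tau^k|\widehat{\zeta'}|\,d\tau\les_k1/J$ for every $k$. The claim follows from the inequalities of Peetre and Young. The same proof applies to $\chi$.
\end{proof}

\section{Proof of Theorem \ref{thm2}}

For $\al>1/2$, (S) was proved in Theorem \ref{thm:local}. From now on $\al\le1/2$. We use \eqref{eq:pair} in the form
\begin{equation}\label{eq:phase}
\mu\frac d{dt}\im\ip{u,U(t)\phi}=\re\ip{F(u),U(t)\phi}\qquad(\phi\in\cS).
\end{equation}
As in \cite{Gla,Str}, the aim is to bound the right side from below. If $u$ scatters, then $\ip{u,U(t)\phi}$ is bounded.

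\subsection{The half-wave equation}
Let $\al=1/2$. Suppose that $u_0\in L^2$ and that $u$ scatters to $u_+\ne0$. By Lemma \ref{lem:mass}, $u$ is bounded in $L^2$, and so $u_+\in H^{1/2}$. For $t\ge1$ put
\[
\norm f_{(t)}=t^{1/2^*}\norm f_{L^{2^*}(t/2\le|x|\le2t)}.
\]
We apply the one-dimensional Gagliardo--Nirenberg inequality $\norm v_{2^*}^{2^*}\les\norm v_2^2\norm v_{H^{1/2}}^p$ after cutting $v$ off near $s=\log t$. This gives
\begin{equation}\label{eq:gn}
\norm f_{(t)}^{2^*}\les\norm f_2^2\norm f_\cH^p .
\end{equation}
Every $\phi\in\cS$ obeys the standard bound $|U(t)\phi|\les_kt^{-(N-1)/2}\ip{|x|-t}^{-k}$. In particular $\norm{U(t)\phi}_{(2^*)'}\les t^{1/2^*}$.

Fix $\phi_0\in\cS$ with $\ip{u_+,\phi_0}=2$. For small $\e$ take $\phi\in\cS$ with $\norm{\phi-u_+}_{H^{1/2}}\le\e$, and put $h=U(t)\phi$. With $C$ independent of $\e$,
\[
1\le|\ip{h,U(t)\phi_0}|\le C\norm h_{(t)}+o(1)\qquad(t\to\infty).
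\]
By \eqref{eq:gn}, $\norm h_{(t)}\le C$ and $\norm{u-h}_{(t)}\le C\e^{p/2^*}$ for large $t$. So for small $\e$ and large $t$, H\"older's inequality gives
\[
t\re\ip{F(u),h}\ge\norm h_{(t)}^{2^*}-C\e^{p/2^*}-o(1)\ge c>0 .
\]
This contradicts \eqref{eq:phase}, and proves part (1) for $\al=1/2$.

\subsection{A lower bound for the phase}
From now on $\al<1/2$, so that $p<2/(N-1)\le2$. The map $\xi\mapsto-2\al|\xi|^{2\al-2}\xi$ is a diffeomorphism of $\R^N\setminus\{0\}$; call its inverse $\xi(y)$. For $\phi\in\cS$, stationary phase gives
\begin{equation}\label{eq:disp}
|U(t)\phi(x)|\les(1+|t|+|x|)^{-N/2}
\end{equation}
and, uniformly on annuli as $t\to\infty$,
\begin{equation}\label{eq:stat}
t^{N/2}e^{-it\Phi(y)}(U(t)\phi)(ty)\to\cT\phi(y):=\omega(y)\hat\phi(\xi(y)).
\end{equation}
Here $\Phi$ is real and $\omega$ is a nonzero multiple of a power of $|y|$; neither depends on $\phi$. The map $\cT$ is continuous and injective from $\cH$ to $L^2_{loc}(\R^N\setminus\{0\})$. It takes $\cS$ onto the radial functions in $C_c^\infty(\R^N\setminus\{0\})$.

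Given $u_+\in\cH\setminus\{0\}$, we put $G=\cT u_+$ and fix an annulus $\Omega$ on which $G\not\equiv0$.

\begin{lem}\label{lem:phase}
There are $c_2,C_2>0$ with the following property. For every $\delta\in(0,1)$ there are $\e\in(0,\delta)$, $T\ge1$ and $\phi,\phi_+\in\cS$, with $\norm\phi_{\dot H^{-\al}}\le C_2$ and $\norm{\phi_+-u_+}_\cH\le\e$, such that
\[
\re\ip{F(f),U(t)\phi}\ge c_2\int_\Omega Q|G|\,dy-\delta\norm Q_{L^2(\Omega)}-t^{-2}
\]
whenever $t\ge T$ and $\norm{f-U(t)u_+}_\cH\le\e$. Here
\[
Q(y)=\big(|f(ty)|+|(U(t)\phi_+)(ty)|\big)^p .
\]
\end{lem}

\begin{proof}
For $a,b\in\mathbb C$ we have $\re[(F(a)-F(b))\overline{(a-b)}]\ge\frac12(|a|^p+|b|^p)|a-b|^2$ and $|F(a)-F(b)|\les(|a|^p+|b|^p)|a-b|$. Writing $w=\frac z{|z|}+(w-\frac z{|z|})$, we deduce that for all $r,z,w\in\mathbb C$,
\begin{equation}\label{eq:mono}
\re\big[(F(r+z)-F(r))\bar w\big]\ge(|r+z|+|z|)^p\Big(c_2|z|-C\big||z|w-z\big|\Big).
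\end{equation}

Let $\delta'$ be a small multiple of $\delta$. By approximating $G/|G|$ boundedly almost everywhere, we find a radial $\Psi\in C_c^\infty(\Omega)$ with $|\Psi|\le1$ and $\norm{|G|\Psi-G}_{L^2(\Omega)}\le\delta'$. Define $\phi$ by $\cT\phi=\Psi$. Then $\norm\phi_{\dot H^{-\al}}\le C_2$, where $C_2$ depends only on $\Omega$. We will choose $\e$, $\phi_+$ and $T$ in this order. Put $h=U(t)\phi$, $z=U(t)\phi_+$ and $r=f-z$, so that $\norm r_\cH\le2\e$.

Let $H$ and $Z$ be the left sides of \eqref{eq:stat} for $\phi$ and $\phi_+$. For large $t$,
\begin{equation}\label{eq:Z}
\norm{H-\Psi}_{L^\infty(\Omega)}+\norm{Z-G}_{L^2(\Omega)}\le C\e .
\end{equation}
On $t\Omega$ we use \eqref{eq:mono} with $w=t^{N/2}h$, and outside $t\Omega$ we use \eqref{eq:nonstat}. This gives
\begin{align*}
\re\ip{F(f)-F(r),h}&\ge\int_\Omega Q\Big(c_2|Z|-C\big||Z|H-Z\big|\Big)dy-O(t^{-3})\\
&\ge c_2\int_\Omega Q|G|\,dy-C(\delta'+\e)\norm Q_{L^2(\Omega)}-O(t^{-3}).
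\end{align*}

It remains to bound $\ip{F(r),h}$. Let $\gamma$ be the indicator function of the unit ball, normalized to have integral $1$. There is $\tilde\phi\in\cS$, with the same Fourier support as $\phi$, such that $\phi=\tilde\phi-\gamma*\tilde\phi$. Thus
\[
\ip{F(r),h}=\ip{F(r)-\gamma*F(r),U(t)\tilde\phi}.
\]
Take an annulus $\Omega'$ with $\operatorname{supp}\Psi\subset\Omega'\Subset\Omega$. For $|x'|\le1$ we have $\norm{r(\cdot+x')-r}_2\les\e$. So \eqref{eq:nonstat}, \eqref{eq:disp} and Cauchy--Schwarz give, for large $t$,
\begin{align*}
|\ip{F(r),h}|&\les_\phi t^{-N/2}\sup_{|x'|\le1}\int_{t\Omega'}|F(r(x+x'))-F(r(x))|\,dx+t^{-3}\\
&\les_\phi\e\,t^{-N/2}\norm{|r|^p}_{L^2(t\Omega)}+t^{-3}\le\e\norm Q_{L^2(\Omega)}+t^{-3}.
\end{align*}
We conclude by taking $\e$ small, depending on $\phi$, and then $T$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}(1) for $\al\le\frac N{2N+2}$]
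Here $p\le2/N\le1$. Suppose that $u_0\in L^2$ and that $u$ scatters to $u_+\ne0$. Apply Lemma \ref{lem:phase} with $f=u(t)$. By conservation of mass, \eqref{eq:Z} and H\"older's inequality, $\norm Q_{L^2(\Omega)}\le Ct^{-Np/2}$ for large $t$, with $C$ independent of $\delta$. For small $\delta$, \eqref{eq:Z} also gives
\[
\int_\Omega Q|G|\ge t^{-Np/2}\int_\Omega|Z|^p|G|\ge\frac12t^{-Np/2}\int_\Omega|G|^{1+p}.
\]
So for small $\delta$ and large $t$ the right side of \eqref{eq:phase} is at least $ct^{-Np/2}\ge c/t$. This is a contradiction.
\end{proof}

\subsection{Wave trains}
From now on $\frac N{2N+2}<\al<\frac12$. Then $Np>2$, and hence $(N-1)p>1$. If $N\ge3$ then $p<1$, and we put $\sigma=0$. If $N=2$ then $1<p<2$, and we put $\sigma=\al$. There is $\nu>1$ such that, for $\psi\in\cS$ and radial $f$,
\begin{equation}\label{eq:short}
\int|f|^{1+p}|U(t)\psi|\,dx\les_\psi\ip t^{-\nu}\norm f_{H^\sigma}^{1+p}.
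\end{equation}
For $N\ge3$ this holds with $\nu=Np/2$, because \eqref{eq:disp} gives $\norm{U(t)\psi}_{2/(1-p)}\les\ip t^{-Np/2}$. For $N=2$, we apply the Gagliardo--Nirenberg inequality to $v$, cut off near $s=\log R$. With $\vartheta=\frac{p-1}{2\al}$ it gives
\[
\int_{|x|\sim R}|f|^{1+p}dx\les R^\beta\big(R^{-\al}\norm f_2\big)^{1+p-\vartheta}\norm f_\cH^\vartheta\les R^{-\frac{p-1}2}\norm f_{H^\al}^{1+p}.
\]
Together with \eqref{eq:nonstat}, \eqref{eq:disp} and $H^\al\subset L^{1+p}$, this proves \eqref{eq:short} with $\nu=\frac{1+p}2$.

The point of the next lemma is that $c_3$ and $C_3$ do not depend on $\rho$.

\begin{lem}\label{lem:train}
Given $G$ and $\Omega$, there are $c_3,C_3,\e_1>0$ such that for every $\rho\in(0,\e_1)$ there are $g\in\cS$ with $\norm g_\cH<\rho$, and $T_*>0$, with the following property. Let $a$ be a weak solution on $\R$ with
\[
\sup_t\norm{a(t)}_\cH\le\e_1,\qquad\norm{a(t)}_2\le\norm g_2,\qquad U(-t)a(t)\rightharpoonup g\quad(t\to-\infty).
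\]
If $N=2$, assume also that $E(a(t))=\frac12\norm g_\cH^2$ for all $t$. Then
\[
\int_0^{T_*}\!\!\int_\Omega|a|^p|G|\,dy\,dt\ge c_3,\qquad\int_0^{T_*}\norm{|a|^p}_{L^2(\Omega)}\,dt\le C_3 .
\]
\end{lem}

\begin{proof}
\textbf{Step 1. The free wave.} Choose $\psi\in\cS$ and $\tau_0\in(0,1)$ such that $|U(t)\psi|\ge2$ on $[0,\tau_0]\times\Omega$. By \eqref{eq:nonstat}, $U(t)\psi$ decays rapidly in $t$ on $\Omega$. So we can fix $T_0\ge2$ such that $\sum_{j\ne0}|U(t-jT_0)\psi|\le1$ on $[0,\tau_0]\times\Omega$. Let $\theta>0$ be small and let $\ell$ be a large integer. Implicit constants will not depend on $\theta$ or $\ell$. Define $\eta$ by $\ell\eta^p=\theta$, and put
\[
g=\eta\sum_{j=1}^\ell\pm U(-jT_0)\psi,\qquad b=U(t)g,\qquad T_*=(\ell+1)T_0 .
\]
For any choice of signs, and for $1\le j\le\ell$,
\begin{equation}\label{eq:b}
|b|\les\eta\ \text{ on }\R\times\Omega,\qquad|b|\ge\eta\ \text{ on }[jT_0,jT_0+\tau_0]\times\Omega .
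\end{equation}
Let $B=|b|+|\partial_tb|$ and $q=2+2p$. We claim that the signs can be chosen so that
\begin{equation}\label{eq:signs}
\norm g_\cH^2\les\ell\eta^2,\qquad\int_\R\norm{B(t)}_q^{1+p}dt\les\ell\eta^{1+p}=\theta\eta .
\end{equation}
Take independent random signs. The first bound then holds in the mean. By Khintchine's inequality and \eqref{eq:disp}, the mean of $\norm{B(t)}_q^{1+p}$ is at most $C\eta^{1+p}\norm{\Theta(t)}_q^{1+p}$, where
\[
\Theta(t,x)^2=\sum_{j=1}^\ell(1+|t-jT_0|+|x|)^{-N}.
\]
We have $\Theta^2\les\ip x^{1-N}$ for all $t$, and $\Theta^2\les\ell(|t|+|x|)^{-N}$ for $|t|\ge2\ell T_0$. Since $(N-1)p>1$ and $Np>2$,
\[
\int_\R\norm{\Theta(t)}_q^{1+p}dt\les\ell+\ell^{\frac{1+p}2}\int_\ell^\infty t^{-Np/2}dt\les\ell .
\]
Markov's inequality now gives \eqref{eq:signs}. By the fundamental theorem of calculus, \eqref{eq:signs} also implies $\sup_t\norm{b(t)}_q^{1+p}\les\theta\eta$.

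Since $p<2$, we have $\ell\eta^2=\theta^{2/p}\ell^{1-2/p}\to0$ as $\ell\to\infty$. So once $\theta$ is fixed we can achieve $\norm g_\cH<\rho$.

\textbf{Step 2. The nonlinear wave stays close.} Let $w=a-b$ and $d(t)=\sup_{t'\le t}\norm{w(t')}_{H^\sigma}$, which is a bounded function. Let $k(t)=\sum_{j=1}^\ell\ip{t-jT_0}^{-\nu}$, so that $\int k\les\ell$. Since $|F(a)-F(b)|\les|b|^p|w|+|w|^{1+p}$, the bounds \eqref{eq:signs} and \eqref{eq:short} give
\[
\mathcal E(t):=\int_{-\infty}^t\int|F(a)-F(b)|\,B\,dx\,dt'\les\theta\eta\,d(t)+\eta\int_{-\infty}^tk\,d^{1+p}dt'.
\]
By the hypotheses on $a$, \eqref{eq:pair} and $\im\ip{F(b),b}=0$,
\[
\tfrac12\norm{w(t)}_2^2\le\norm g_2^2-\re\ip{a,b}=\mu\int_{-\infty}^t\im\ip{F(a)-F(b),b}\,dt'\le\mathcal E(t).
\]
If $N=2$ we also apply \eqref{eq:pair} to $\ip{a,Lb}$. Using $\partial_tb=iLb$ and the value of $E(a)$, we get
\[
\tfrac12\norm{w(t)}_\cH^2=\mu\int_{-\infty}^t\re\ip{F(a)-F(b),\partial_tb}\,dt'-\frac\mu{2^*}\Big(\norm{a(t)}_{2^*}^{2^*}-\norm{b(t)}_{2^*}^{2^*}\Big).
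\]
The last bracket is $O(\norm b_q^{1+p}\norm w_2+\norm w_\cH^{2^*})$. Since $\norm w_\cH\le2\e_1$, the term $\norm w_\cH^{2^*}$ can be absorbed if $\e_1$ is small. In all dimensions we arrive at $d^2\les\mathcal E+\theta\eta d$, and hence at
\[
d(t)^2\le R(t):=C\theta^2\eta^2+C\eta\int_{-\infty}^tk\,d^{1+p}dt'.
\]
The function $R$ is continuous and nondecreasing, with $R(-\infty)=C\theta^2\eta^2$. As long as $R\le\eta^2$, we have $R\les\theta^2\eta^2+\ell\eta^{2+p}\les\theta\eta^2$. For small $\theta$, a continuity argument therefore gives $d\les\theta^{1/2}\eta$ on $\R$.

\textbf{Step 3. Conclusion.} Since $H^\sigma\subset L^{2p}(\Omega)$, we have $\norm{|w|^p}_{L^2(\Omega)}\les\theta^{p/2}\eta^p$. By \eqref{eq:b}, $\norm{|a|^p}_{L^2(\Omega)}\les\eta^p$ at all times. If $\theta$ is fixed small enough, \eqref{eq:b} also gives $\int_\Omega|a|^p|G|\gtrsim\eta^p$ on each interval $[jT_0,jT_0+\tau_0]$. The lemma follows with $c_3$ and $C_3$ comparable to $\ell\eta^p=\theta$.
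\end{proof}

\subsection{The Baire argument}
We now show that $\Sigma$ is meagre if $N\ge3$, and also if $N=2$ and (S) holds.

Let $u_+\ne0$. Choose $0<\delta<\min(1,\e_1)$ such that
\begin{equation}\label{eq:delta}
(2C_2+C_3)\delta<c_2c_3 .
\end{equation}
If $N=2$, we also require $\delta\le\delta_0$. Let $\e=\e(u_+)$, $\phi$ and $\phi_+$ be given by Lemma \ref{lem:phase}. For $j\in\mathbb N$, let $\Sigma_j(u_+)$ be the set of initial values of weak solutions on $[0,\infty)$ with
\begin{equation}\label{eq:Sj}
\sup_{t\ge0}\norm{u(t)}_\cH\le j,\qquad\sup_{t\ge j}\norm{u(t)-U(t)u_+}_\cH\le\e .
\end{equation}
This set is closed, by compactness. Since $\cH$ is separable, countably many of the open balls with centre $u_+$ and radius $\e(u_+)$ cover $\cH\setminus\{0\}$. So countably many of the sets $\Sigma_j(u_+)$ cover $\Sigma$, and it suffices to show that each has empty interior.

Suppose that $\Sigma_j(u_+)$ contains a ball of radius $\rho<\e_1$. We may take its centre $f$ in $\cS$. Let $g$ and $T_*$ be given by Lemma \ref{lem:train}. For $n\ge1$ there is a weak solution $u_n$ satisfying \eqref{eq:Sj} with
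\[
u_n(0)=f+U(-n)\big[n^{-\beta}g(\cdot/n)\big].
\]
Rescale it by
\[
a_n(\tau,y)=n^\beta u_n(n+n^{2\al}\tau,ny),\qquad\tau\ge-\tau_n,
\]
where $\tau_n=n^{1-2\al}\to\infty$. Then
\[
\norm{a_n(-\tau_n)-U(-\tau_n)g}_2=n^{-\al}\norm f_2\to0 .
\]
By conservation of mass and \eqref{eq:Sj}, the $a_n$ are bounded in $H^\al$. A subsequence converges to a weak solution $a$ on $\R$ with $\norm{a(\tau)}_2\le\norm g_2$.

We check the other hypotheses of Lemma \ref{lem:train}. As in the construction of asymptotically free solutions by compactness (see \cite{Nak}), \eqref{eq:pair} and \eqref{eq:short} give
\[
|\ip{a(\tau),U(\tau)\psi}-\ip{g,\psi}|\les\int_{-\infty}^\tau\ip{\tau'}^{-\nu}d\tau'\qquad(\psi\in\cS).
\]
Hence $U(-\tau)a(\tau)\rightharpoonup g$ as $\tau\to-\infty$. After the same rescaling, $U(t)u_+$ tends weakly to $0$, because its frequencies escape to infinity. So \eqref{eq:Sj} gives $\norm{a(\tau)}_\cH\le\e<\delta$ for all $\tau$. If $N=2$, then by (S) the weak solution $a$ conserves the energy and scatters backward, necessarily to $g$. Thus $E(a)=\frac12\norm g_\cH^2$. Lemma \ref{lem:train} therefore applies to $a$.

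Let $Q_n$ be the function $Q$ of Lemma \ref{lem:phase} associated with $u_n(t)$, where $t=n+n^{2\al}\tau$ and $0\le\tau\le T_*$. By \eqref{eq:disp},
\[
n^{2\al}Q_n(y)=\big(|a_n(\tau,ty/n)|+O(n^{-\al})\big)^p .
\]
Since $t/n\to1$ and $2p<2^*$, this converges to $|a(\tau,y)|^p$ in $L^2(\Omega)$, uniformly in $\tau$.

Now integrate \eqref{eq:phase} for $u_n$ over $[n,n+n^{2\al}T_*]$. By \eqref{eq:Sj}, the left side contributes at most $2C_2\e$. We bound the right side by Lemma \ref{lem:phase} and let $n\to\infty$. This gives
\[
2C_2\delta\ge c_2\int_0^{T_*}\!\!\int_\Omega|a|^p|G|\,dy\,d\tau-\delta\int_0^{T_*}\norm{|a|^p}_{L^2(\Omega)}\,d\tau\ge c_2c_3-C_3\delta,
\]
which contradicts \eqref{eq:delta}. Hence $\Sigma$ is meagre. In particular, part (2) is proved.

Finally, suppose that (S) holds for some $N\ge2$ and $\al\le1/2$. By Section 2.1, every small $u_0\ne0$ launches a small global weak solution. By (S) this solution scatters and keeps its positive energy, so its scattering state is nonzero. Thus $\Sigma$ contains a punctured ball about $0$. If $\al\le\frac N{2N+2}$ or $\al=\frac12$, this contradicts part (1). Otherwise $\Sigma$ is meagre, as we have just shown, and this contradicts Baire's theorem. The proof of Theorem \ref{thm2} is complete. \qed

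\end{document}
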